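# Non-vanishing triple Massey products on curves: a short proof by purity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher, Chinburg and Gillibert proved that for every prime $\ell>3$ and every $g>1$ there are infinitely many hyperelliptic curves of genus $g$ over number fields whose Jacobians have rational $\ell$-torsion and whose étale fundamental groups carry a non-empty mod $\ell$ triple Massey product not containing $0$. We give a short algebraic proof that takes place at a single prime of bad reduction. It works for every prime $\ell$ and gives explicit curves, namely $y^2=x(x^2-p^4)(1-x^{2g-2})$.

## 1. Introduction

Let $\ell$ be a prime. Let $X$ be a smooth projective geometrically connected curve over a field $F$ of characteristic different from $\ell$, and let $J$ be its Jacobian. Consider two properties:

- **(i)** All geometric points of $J[\ell]$ are defined over $F$.
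- **(ii)** Some triple Massey product of classes in $H^1(\pi_1(X),\mathbb Z/\ell)$ is non-empty and does not contain $0$.

### Previous results

For absolute Galois groups of fields, every non-empty triple Massey product contains $0$. This is due to Matzri, Efrat–Matzri and Mináč–Tân, following Hopkins–Wickelgren; see [MT]. Bleher, Chinburg and Gillibert showed that (i) and (ii) are incompatible for elliptic curves when $\ell>3$ [BCG1]. In higher genus they proved the following.

> **Theorem** [BCG2, Theorems 1.1 and 4.3]. *Let $\ell>3$ and $g>1$. There are a number field $K_0\supseteq\mathbb Q(\zeta_\ell)$ and infinitely many non-isomorphic hyperelliptic curves of genus $g$ over $K_0$, each of which satisfies (i) and (ii) over some finite extension $F$ of $K_0$.*

To my knowledge theirs is the only proof in the literature. It begins with a non-vanishing criterion for semidirect products. It verifies the criterion on a parameter space of hyperelliptic curves, using Mumford's description of the braid monodromy and Morita's computation of a Johnson homomorphism. It then passes to number fields by the Riemann existence theorem and Hilbert irreducibility. The resulting curves are not explicit.

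### What is new

**Theorem 1.** *Let $\ell$ be any prime and let $g>1$. For a prime $p\nmid 2\ell(g-1)$, let $X_p/\mathbb Q$ be the smooth projective hyperelliptic curve of genus $g$ with affine equation*
$$y^2=x\,(x^2-p^4)\,(1-x^{2g-2}).$$
*Then $X_p$ satisfies (i) and (ii) over some number field $F\supseteq\mathbb Q(\zeta_\ell)$. The curves $X_p$ fall into infinitely many isomorphism classes over $\overline{\mathbb Q}$.*

This contains the theorem above, with $K_0=\mathbb Q(\zeta_\ell)$. It also covers $\ell=2,3$ and names the curves.

Here is the idea. At $p$ the curve has a regular model whose special fibre has two components. We choose classes $\alpha,\beta$ on the model whose cup product is the class of one component. Then $\alpha\cup\beta$ is non-zero on the model but zero on the generic fibre, and $\langle\alpha,\alpha,\beta\rangle$ is non-empty on the generic fibre. If it contained $0$, a comparison of one matrix entry would show that a Heisenberg cover witnessing $\alpha\cup\beta=0$ is unramified along both components. By purity the cover would extend to the model, a contradiction.

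The proof occupies §§3–4 and uses only the standard facts listed in §2. It needs no braid or mapping class groups, lower central series, Johnson homomorphisms or Hilbert irreducibility, and no result of [BCG1] or [BCG2]. Section 5 is not needed for Theorem 1. It shows that for odd $\ell$ one can take $F=\mathbb Q(J[\ell])$, the smallest field allowed by (i), and it recovers the finite field examples of [BCG2].

**Origin of the ideas.** A separating node is the algebraic counterpart of the separating Dehn twists used in [BCG2]. That such a node is invisible to the inertia action on the Jacobian, but visible on nilpotent quotients of the fundamental group, goes back to Oda [O] and Asada–Matsumoto–Oda [AMO]. Their work motivates our choice of curves but is not used in the proof.

## 2. Standard facts

Write $H^i(-)$ for étale or continuous cohomology with coefficients in $\mathbb Z/\ell$. Homomorphisms of profinite groups are continuous. Let $U_n$ be the group of upper triangular unipotent $n\times n$ matrices over $\mathbb Z/\ell$. The *superdiagonal* of a homomorphism $\rho\colon\Gamma\to U_n$ is the tuple of characters $(\rho_{12},\rho_{23},\dots,\rho_{n-1,n})$.

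**(A) Massey products** [D, Theorem 2.4]. Let $\chi_1,\chi_2,\chi_3\in H^1(\Gamma)$.

- One has $\chi_1\cup\chi_2=0$ if and only if some homomorphism $\Gamma\to U_3$ has superdiagonal $(\chi_1,\chi_2)$.
- The product $\langle\chi_1,\chi_2,\chi_3\rangle$ is non-empty if and only if $\chi_1\cup\chi_2=\chi_2\cup\chi_3=0$.
- It contains $0$ if and only if some homomorphism $\Gamma\to U_4$ has superdiagonal $(\chi_1,\chi_2,\chi_3)$.

For a connected noetherian scheme $S$, the natural ring map $H^*(\pi_1(S))\to H^*(S)$ is bijective in degree $1$ and injective in degree $2$. So the vanishing of these cup products can be tested on $S$.

**(B) Curves** [M, V.2]. Let $C$ be a smooth projective connected curve over an algebraically closed field of characteristic $\ne\ell$, and identify $\mu_\ell$ with $\mathbb Z/\ell$. Then $H^2(C)=\mathbb Z/\ell$, in such a way that the Chern class of a line bundle is its degree. The space $H^1(C)$ has dimension twice the genus. The cup product on it is the Weil pairing up to sign, so it is perfect and alternating, also for $\ell=2$.

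**(C) Proper base change** [M, VI.2.7]. A proper scheme over a strictly henselian discrete valuation ring has the same $\mathbb Z/\ell$-cohomology as its special fibre.

**(D) Purity** [SGA1, X.3.1]. Let $S$ be a regular integral noetherian scheme. A finite Galois extension of its function field that is unramified at all points of codimension one comes from a finite étale cover of $S$.

**(E) Compact type** [BLR, 9.2/8 and 9.4/1]. Suppose a proper semistable curve over a discrete valuation ring has smooth generic fibre, and the dual graph of its geometric special fibre is a tree. Then the Jacobian of the generic fibre extends to an abelian scheme.

## 3. A separating node gives a non-vanishing Massey product

Let $R$ be a henselian discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$ of characteristic $\ne\ell$. Fix an identification $\mu_\ell=\mathbb Z/\ell$ over $R$.

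**Proposition 2.** *Let $X/K$ be a smooth projective geometrically connected curve with a regular proper flat model $\mathcal X/R$. Suppose the special fibre is reduced and consists of two smooth connected curves $C_1,C_2$ of positive genus, meeting transversally at exactly one point. Then $X$ satisfies (i) and (ii) over $K$.*

*Proof.* By (E), $J[\ell]$ extends to a finite étale group scheme over $R$. This is constant because $R$ is strictly henselian, which proves (i).

**Step 1: the classes.** By (C) and the Mayer–Vietoris sequence for $C_1\cup C_2$, restriction gives isomorphisms
$$H^n(\mathcal X)\cong H^n(C_1)\oplus H^n(C_2)\qquad(n=1,2),$$
compatible with cup products. Both genera are positive, so by (B) we can choose $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$ in $H^1(\mathcal X)$ with
$$\alpha\cup\beta=(1,-1)\in H^2(\mathcal X)=(\mathbb Z/\ell)^2. \tag{1}$$
Since the pairings are alternating, $\alpha\cup\alpha=0$, and $\alpha_i,\beta_i$ are linearly independent for each $i$. We also write $\alpha,\beta$ for the restrictions to $X$.

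**Step 2: the product $\langle\alpha,\alpha,\beta\rangle$ for $\pi_1(X)$ is non-empty.** The divisor $C_1+C_2$ is principal, so $\mathcal O(C_2)\cong\mathcal O(-C_1)$. This line bundle has degree $1$ on $C_1$ and degree $-1$ on $C_2$. By (1), its Chern class is $\alpha\cup\beta$. The bundle is trivial on $X$, so $\alpha\cup\beta=0$ on $X$. As $\alpha\cup\alpha=0$ too, the claim follows from (A).

**Step 3: it does not contain $0$.** Suppose that $\rho\colon\pi_1(X)\to U_4$ has superdiagonal $(\alpha,\alpha,\beta)$. Let $L/K(X)$ be the Galois extension cut out by $\rho$, and identify its group with the image of $\rho$. Fix $i\in\{1,2\}$. Let $I\subseteq D\subseteq U_4$ be the inertia and decomposition groups of any valuation of $L$ above the generic point of $C_i$. We make two observations.

*The group $I$ is central in $D$.* Indeed, $I$ is an $\ell$-group, so the ramification is tame. For a uniformizer $\varpi$, the tame character $\tau\mapsto\tau(\varpi)/\varpi$ embeds $I$, equivariantly for $D$, into the roots of unity of the residue field [S, IV, §2]. These roots of unity lie in $k$, so $D$ fixes them.

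*The characters $\alpha,\beta$ vanish on $I$ and are linearly independent on $D$.* They vanish on $I$ because they come from $\mathcal X$. The group $D/I$ is a quotient of the absolute Galois group of $k(C_i)$, and on the latter group they induce the pullbacks of $\alpha_i,\beta_i$. These pullbacks are independent because that Galois group surjects onto $\pi_1(C_i)$.

Thus elements $\tau\in I$ and $\sigma\in D$ are commuting matrices of the form
$$
\tau=\begin{pmatrix}1&0&r&*\\0&1&0&s\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&\alpha(\sigma)&*&*\\0&1&\alpha(\sigma)&*\\0&0&1&\beta(\sigma)\\0&0&0&1\end{pmatrix}.
$$
Comparing the $(1,4)$ entries of $\sigma\tau$ and $\tau\sigma$ gives
$$s\,\alpha(\sigma)=r\,\beta(\sigma)\qquad\text{for all }\sigma\in D.$$
By independence, $r=s=0$.

Let $\rho'\colon\pi_1(X)\to U_3$ be the lower right $3\times3$ block of $\rho$. It has superdiagonal $(\alpha,\beta)$, and we have just shown that it is unramified at the generic points of $C_1$ and $C_2$. All other codimension one points of $\mathcal X$ lie on $X$. By (D), $\rho'$ factors through the surjection $\pi_1(X)\to\pi_1(\mathcal X)$. By (A), $\alpha\cup\beta=0$ in $H^2(\mathcal X)$. This contradicts (1). ∎

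## 4. Proof of Theorem 1

Let $R\subset\overline{\mathbb Q}$ be a strict henselization of $\mathbb Z_{(p)}$. It has uniformizer $p$ and residue field $\overline{\mathbb F}_p$. Its fraction field $K$ is algebraic over $\mathbb Q$ and contains $\zeta_\ell$.

**Lemma 3.** *The curve $X_{p,K}$ has a model as in Proposition 2, with components of genus $g-1$ and $1$.*

*Proof.* Put $n=2g-2$, $z=p^2/x$ and $f=(1-x^n)(1-z^2)$. The equation of $X_p$ reads
$$(y/x)^2=xf.$$
Let $P\subset\mathbb P^1_R\times_R\mathbb P^1_R$ be the model of the $x$-line defined by $xz=p^2$. Its special fibre consists of the lines $z=0$ and $x=0$, which meet at one point $o$. Let $\mathcal X$ be the normalization of $P$ in $K(x,\sqrt{xf})$. We describe it locally.

*Away from $o$.* The scheme $P\smallsetminus\{o\}$ is covered by $\operatorname{Spec}R[a]$ and $\operatorname{Spec}R[b]$, where $a=1/x$ and $b=1/z$. After multiplying $xf$ by squares, the double cover has equations
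$$w^2=a(a^n-1)(1-p^4a^2),\qquad w'^2=b(b^2-1)(1-p^{2n}b^n)$$
over these two charts. Since $p\nmid 2n$, the right sides have simple roots both over $K$ and modulo $p$. So the equations define smooth, hence normal, $R$-schemes, which are therefore the corresponding charts of $\mathcal X$. Their special fibres
$$w^2=a(a^n-1),\qquad w'^2=b(b^2-1)$$
are irreducible, of genus $g-1$ and $1$.

*Near $o$.* Here $P$ is the spectrum of $A=R[x,z]/(xz-p^2)$. Since $f(o)=1$ and $p$ is odd, $f$ is a square on an étale neighbourhood of $o$. Normalization commutes with étale base change. So over this neighbourhood $\mathcal X$ agrees with the normalization of $A$ in $K(\sqrt x)$. That normalization is
$$B=R[u,v]/(uv-p),\qquad x=u^2,\quad z=v^2,$$
because $B$ is regular, is finite over $A$, and has fraction field $K(\sqrt x)$. Hence $\mathcal X$ has exactly one point above $o$ and is regular there. At that point the special fibre is étale locally $uv=0$, with one branch above each line.

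These descriptions show that $\mathcal X$ is regular, flat over $R$ and finite over $P$, and that its special fibre has the required form. ∎

**Descent to a number field.** By Lemma 3 and Proposition 2, $J[\ell]$ is defined over $K$. Moreover there are $\alpha,\beta\in H^1(X_{p,K})$ with $\alpha\cup\alpha=\alpha\cup\beta=0$ and $0\notin\langle\alpha,\alpha,\beta\rangle$.

The field $K$ is the union of the number fields $F$ it contains, so
$$H^i(X_{p,K})=\varinjlim_F H^i(X_{p,F}).$$
Choose $F\subset K$ so large that it contains $\zeta_\ell$, that $J[\ell]$, $\alpha$ and $\beta$ are defined over $F$, and that both cup products vanish on $X_{p,F}$. Then (i) holds over $F$, and $\langle\alpha,\alpha,\beta\rangle$ is non-empty for $\pi_1(X_{p,F})$. It does not contain $0$, since a homomorphism $\pi_1(X_{p,F})\to U_4$ with superdiagonal $(\alpha,\alpha,\beta)$ would restrict to one on $\pi_1(X_{p,K})$. This proves (ii).

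**Infinitely many curves.** The geometric isomorphism class of a hyperelliptic curve of genus $g>1$ determines its branch locus up to $\mathrm{PGL}_2$. It therefore determines the finite set of cross-ratios of quadruples of branch points. For $X_p$ this set contains $p^2$, because $0,1,\infty,p^2$ are branch points. So each geometric isomorphism class contains only finitely many $X_p$. This completes the proof of Theorem 1. ∎

## 5. Two complements

Keep the notation of §4 and write $X=X_p$. Let $\infty\in X(\mathbb Q)$ be the point at infinity, and write $G_E$ for the absolute Galois group of a field $E$.

The first complement uses the familiar sign argument by which the hyperelliptic involution kills the first Johnson homomorphism up to $2$-torsion.

**Proposition 4.** *If $\ell$ is odd, one can take $F=\mathbb Q(J[\ell])$ in Theorem 1.*

*Proof.* This field lies in $K$ by Proposition 2, and it contains $\zeta_\ell$ by the Weil pairing. The group $G_F$ acts trivially on $V=H^1(X_{\overline{\mathbb Q}})=\operatorname{Hom}(J[\ell],\mathbb Z/\ell)$. Let $\widetilde H^i$ denote the classes that vanish at $\infty$. The Hochschild–Serre spectral sequence and the section $\infty$ give isomorphisms $\widetilde H^1(X_F)\cong\widetilde H^1(X_K)\cong V$ and an injection
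$$N:=\ker\bigl(\widetilde H^2(X_F)\to H^2(X_{\overline{\mathbb Q}})\bigr)\hookrightarrow H^1(G_F,V).$$
The hyperelliptic involution fixes $\infty$ and acts by $-1$ on $V$. It therefore acts by $-1$ on $\widetilde H^1(X_F)$ and on $N$.

The classes $\alpha,\beta$ of Proposition 2 vanish at $\infty$, because $\infty$ extends to an $R$-point of $\mathcal X$ and $H^1(\operatorname{Spec}R)=0$. So they descend to $\widetilde H^1(X_F)$. The products $\alpha\cup\alpha$ and $\alpha\cup\beta$ on $X_F$ vanish over $K$, so they lie in $N$. As products of two anti-invariant classes, they are also fixed by the involution. Since $\ell$ is odd, they are zero. Thus $F$ meets the conditions of the descent in §4. ∎

The second complement follows the Chebotarev argument of [BCG2, Remark 4.4].

**Proposition 5.** *Let $F\subset K$ be as in §4. For infinitely many primes $\mathfrak q$ of $F$, the reduction $X_{\mathfrak q}$ of $X$ satisfies (i) and (ii) over the residue field of $\mathfrak q$.*

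*Proof.* Let $Q$ be the quotient of $\pi_1(X_{\overline{\mathbb Q}},\infty)$ by the intersection of the kernels of all its homomorphisms to $U_4$. This is a finite $\ell$-group with Frattini quotient $J[\ell]$. The group $G_F$ acts on $Q$ through the section $\infty$. It acts trivially on the Frattini quotient, so its image in $\operatorname{Aut}(Q)$ is an $\ell$-group. In particular $G_K$ acts through its maximal pro-$\ell$ quotient $\mathbb Z_\ell$. Let $\phi\in\operatorname{Aut}(Q)$ be the image of a generator.

By Chebotarev's theorem, infinitely many primes $\mathfrak q\nmid\ell$ of good reduction have a Frobenius element acting on $Q$ as $\phi$. Fix one. The specialization isomorphism of geometric pro-$\ell$ fundamental groups [SGA1, X.3.9], based at $\infty$, is equivariant for the decomposition group. Hence $Q\rtimes_\phi\mathbb Z_\ell$ is a quotient of both $\pi_1(X_K)$ and $\pi_1(X_{\mathfrak q})$. Every homomorphism from either group to $U_3$ or $U_4$ factors through this quotient. By (A), property (ii) passes from $X_K$ to $X_{\mathfrak q}$. Property (i) is preserved by good reduction. ∎
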